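# Failure of Random Starts and Global Convergence of Iterative Huber Regression for Matrix Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust estimators for matrix factor models are defined as global minimizers of nonconvex objectives, but they are computed by alternating regressions. We show that iterative Huber regression from its usual random start is inconsistent. For every threshold and every $\varepsilon>0$, there is a model with i.i.d. standard normal errors and known factor numbers in which, with probability at least $1-\varepsilon$, every iterate stays far from the true loading space. Spurious minima occur for every robust convex loss and survive overspecification of the factor numbers. Among smooth, even population losses with positive curvature, only the quadratic loss has no such minima of full rank. We then show that one winsorized step repairs the random start. The iterates converge geometrically and are asymptotically normal without any moment condition. When the errors are uniformly integrable, their limit is the exact global minimizer, and one singular value detects every failed run.

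## 1. Introduction

The matrix factor model of Wang, Liu and Chen (2019) reduces both dimensions of a matrix-valued time series. Its least squares theory was developed by Chen and Fan (2023) and Yu et al. (2022), among others. Heavy tails have motivated Huber losses (He et al., 2021), quantile losses (Kong et al., 2022), truncation (Barigozzi, Cho and Maeng, 2024) and, for elliptical vector models, moment-free spectral methods (Cen, Yan and Cho, 2026).

The starting point of this paper is He, Kong, Liu and Zhao (2023), hereafter HKLZ. They prove rates and limit distributions for the global minimizer of the entrywise Huber loss. They compute it by iterative Huber regression (IHR), started in their simulations from Gaussian random projections. They leave the theory of the iterates open, so it is not known whether their theorems describe what the algorithm returns.

Existing results suggest that random starts should work.

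- For least squares, He, Zhao and Zhou (2023) derive rates for every iterate from suitable projection starts.
- The noiseless least squares Tucker landscape is benign (Frandsen and Ge, 2020; Furman et al., 2026).
- For smooth strongly convex objectives of a positive semidefinite matrix, sufficient overspecification of the rank removes all spurious minima (R. Y. Zhang, 2022).

For tensors with nonquadratic losses, the available guarantees need a good start (Han, Willett and Zhang, 2022; Shen and Xia, 2023) or give only a stationary point (Song et al., 2026).

We answer the question of HKLZ in four parts. First, randomly started IHR can fail with probability arbitrarily close to one under their assumptions (Theorem 3.1). Second, spurious minima arise from any nonlinearity of the score, and for robust losses they exist at arbitrarily large working ranks (Theorem 3.2). Third, every solution path either converges to the global minimizer or leaves a large singular value in the residual scores (Theorem 3.3). Fourth, a small change to the random start guarantees convergence, and inference is then valid for the computed estimator (Theorems 3.4 and 3.5).

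Several ingredients have precedents. The sign-flipped minima in Theorem 3.1(2) are analogous to those in matrix completion (Cheng and Ge, 2018; Yalcin et al., 2021). A residual orthogonal to the fit in every mode acts only at third order, as in orthogonal tensor decomposition (Anandkumar et al., 2014; see also Wang et al., 2020). Local linear convergence is known for related models (Shen and Xia, 2023; Cui and Xu, 2026). Spectral certificates of optimality are standard in factored optimization (G. Zhang, Fattahi and Zhang, 2022). The new negative results rest on showing that a robust score itself creates stable false factors, and that the random start can be driven to them.

Section 2 describes the algorithm, Section 3 states the results, and Section 4 discusses their scope. The proofs are in the Appendix.

We use the following notation. Put $N=Tp_1p_2$, $n=\min\{T,p_1,p_2\}$ and $D=\min\{Tp_1,Tp_2,p_1p_2\}^{1/2}$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the spectral norm, and $P_R$ for the projection onto the span of $R$. The symbol $\operatorname{avg}$ averages over the indicated indices, or over all indices if none are shown. For arrays, $\|S\|_1=\operatorname{avg}|S_{tij}|$, $\|S\|_2^2=\operatorname{avg}S_{tij}^2$ and $\|S\|_\infty=\max|S_{tij}|$. For a parameter $\theta=(R,C,F)$,
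$$\|\theta\|_2^2=\operatorname{avg}_i|r_i|^2+\operatorname{avg}_j|c_j|^2+\operatorname{avg}_t|F_t|^2,$$
and $\|\theta\|_1$, $\|\theta\|_\infty$ are defined analogously. Constants in $\lesssim$ and $O(\cdot)$ do not depend on the dimensions or the iteration number.

## 2. Methodology

We observe $p_1\times p_2$ matrices
$$X_t=R_0F_{0t}C_0^\top+E_t,\qquad t=1,\dots,T,$$
where $F_{0t}$ is $k_1\times k_2$. We condition on the factors throughout. A parameter $\theta=(R,C,F)$ with working ranks $(m_1,m_2)$ gives the array $S(\theta)_{tij}=r_i^\top F_tc_j$. Let $\mathcal S$ be the set of these arrays and $S_0=S(\theta_0)$. Unless stated otherwise, $m_1=k_1$ and $m_2=k_2$.

Let $\rho=H_\tau$ be the Huber loss with fixed threshold $\tau>0$. Its derivative is $\psi(u)=\psi_\tau(u)=\max\{-\tau,\min\{u,\tau\}\}$. Up to an additive constant, the objective is
$$L(S)=\operatorname{avg}\{\rho(x_{tij}-S_{tij})-\rho(e_{tij})\},\qquad L(\theta)=L(S(\theta)).$$

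A *sweep* of IHR minimizes $L$ over $R$, then over $C$, then over $F$. Each step consists of separate convex regressions, and any minimizers may be chosen. A *path* is a sequence $\theta^{(s)}$ of successive sweeps, with arrays $S^{(s)}$.

A *change of basis* $(RG_1,\,CG_2,\,G_1^{-1}F_tG_2^{-\top})$ commutes with sweeps and preserves the arrays and loading spaces. The normalization step of HKLZ is such a change.

**Random start (HKLZ, Algorithm 1 and Section 4.2).** Draw $R^{(0)}$ and $C^{(0)}$ with independent $N(0,1)$ entries. Normalize them so that $R^{(0)\top}R^{(0)}/p_1=I$ and $C^{(0)\top}C^{(0)}/p_2=I$. Set $F_t^{(0)}=R^{(0)\top}X_tC^{(0)}/(p_1p_2)$.

**Winsorized random start.** Draw Gaussian matrices $R_*$ and $C_*$ in the same way. Let $Y_t=\psi_\kappa(X_t)$ entrywise, and put
$$R^{(0)}=\sum_tY_tC_*C_*^\top Y_t^\top R_*,\qquad C^{(0)}=\sum_tY_t^\top R_*R_*^\top Y_tC_*,\qquad S_t^{(0)}=P_{R^{(0)}}Y_tP_{C^{(0)}}.$$
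This costs $O(N)$ operations. All later sweeps use the original data and the original $\tau$.

To check a fit we use
$$\Gamma(S)=N^{-1/2}\big\|\big(\psi(X_1-S_1),\dots,\psi(X_T-S_T)\big)\big\|.$$
As in HKLZ, the loading error is $\mathcal D(R,R_0)=\{1-\operatorname{tr}(P_RP_{R_0})/k_1\}^{1/2}\in[0,1]$.

## 3. Theoretical Properties

**Assumption 1.** The factor numbers are fixed and $\|\theta_0\|_\infty$ is bounded. Also $R_0^\top R_0/p_1=I$ and $C_0^\top C_0/p_2=I$. The eigenvalues of $\operatorname{avg}_tF_{0t}F_{0t}^\top$ and $\operatorname{avg}_tF_{0t}^\top F_{0t}$ are bounded away from zero.

**Assumption 2.** The errors are independent, symmetric and uniformly tight, and $\mathbb P(|e_{tij}|\le\tau/2)\ge a_0>0$.

**Assumption 3.** $n\to\infty$ and $\log N=o(n)$.

Assumptions 1 and 2 are implied by those of HKLZ. Assumption 2 requires neither moments nor densities.

### 3.1 Failure of random starts

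In this subsection $T=p_1=p_2=n$, and $n$ runs through the multiples of a fixed integer.

**Theorem 3.1.** *Fix $\tau>0$ and $\varepsilon>0$. For each of the following settings there is a model satisfying Assumptions 1–3, as well as Assumptions 1–3 of HKLZ:*

1. *$k_1=k_2=4$, with i.i.d. $N(0,1)$ errors;*
2. *$k_1=k_2=1$, with independent centered Gaussian errors whose variances take two values.*

*In each model, IHR with the true factor numbers and the random start satisfies*
$$\liminf_{n\to\infty}\mathbb P\Big(\inf_{s\ge1}\mathcal D(R^{(s)},R_0)\ge\tfrac23\Big)\ge1-\varepsilon .$$

The global minimizer is consistent in both models, so the failure is computational. Part (1) includes the standard choice $\tau=1.345$. Since $\varepsilon$ is arbitrary, no fixed number of restarts works for all models.

For a general loss and i.i.d. errors, put $\bar\rho(u)=\mathbb E\{\rho(u+e)-\rho(e)\}$. The population objective is $\bar L(S)=\operatorname{avg}\bar\rho(S_0-S)$. An array has *full rank* if its row and column unfoldings have ranks $m_1$ and $m_2$.

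**Theorem 3.2.** *Let $\rho$ be convex, even and Lipschitz. Let the errors be i.i.d. and symmetric, with $\bar\rho\in C^2$ and $\bar\rho''>0$. For every $q\ge1$ there is a model satisfying Assumption 1, with $k_1=k_2=2$ and $\|S_0\|_\infty$ bounded independently of $q$, in which the following hold at working ranks $(2q,2q)$.*

1. *$\bar L$ has a strict local minimizer $S(\theta^\dagger)$ on $\mathcal S$. It has full rank, and its loading spaces are orthogonal to the true ones.*
2. *For each $\varepsilon>0$ there is $\delta>0$ such that, with probability tending to one, every path with $\|\theta^{(0)}-\theta^\dagger\|_\infty\le\delta$ satisfies $\sup_s\|P_{R^{(s)}}P_{R_0}\|\le\varepsilon$.*

*Moreover, let $\bar\rho$ be any even $C^2$ function with $\bar\rho''>0$. Then every full-rank local minimizer of $\bar L$ equals $S_0$, in all models and at all working ranks $m_l\ge k_l$, if and only if $\bar\rho$ is quadratic.*

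The theorem covers the Huber, pseudo-Huber and absolute losses whenever the errors have a positive continuous density. Its mechanism is simple. The signal is a wave $a\cos(\phi_i+\omega_j+\gamma_t)$, and a nonlinear score generates higher harmonics of this wave. A fit that locks onto those harmonics is stable, because moving toward the true frequency gains nothing below third order.

### 3.2 Convergence to the global minimizer

**Theorem 3.3.** *Under Assumptions 1–3 there are constants $\delta_0>0$ and $\varrho\in(0,1)$, and a random array $\hat S\in\mathcal S$, such that each of the following holds with probability tending to one.*

1. *Every path with $\|S^{(0)}-S_0\|_1\le\delta_0$ satisfies $\|S^{(s)}-\hat S\|_\infty\lesssim\varrho^s$ for all $s\ge1$.*
2. *For any fixed $K$, every $S\in\mathcal S\setminus\{\hat S\}$ with $\|S\|_\infty\le K$ has $L(S)>L(\hat S)$. If the errors are uniformly integrable, $\hat S$ is the unique minimizer of $L$ over all of $\mathcal S$.*
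3. *If the errors are uniformly integrable, there is a constant $\gamma_0>0$ such that every path, from any start, either converges geometrically to $\hat S$ or has $\Gamma(S^{(s)})>\gamma_0$ for all $s\ge1$.*

*In addition, $\Gamma(\hat S)=O_p(n^{-1/2})$.*

The start in part (1) may depend arbitrarily on the data and need not have bounded loadings. The second moment condition of HKLZ implies uniform integrability. Under that condition, the test $\Gamma(S^{(s)})\le n^{-1/4}$ eventually accepts every successful path and never accepts a failed one, with probability tending to one.

**Theorem 3.4.** *Let Assumptions 1–3 hold, and let $\kappa\to\infty$ with $\kappa^4=o(n)$. The winsorized random start satisfies $\|S^{(0)}-S_0\|_2\to_p0$. Hence, with probability tending to one, IHR from this start reaches $\hat S$ to entrywise accuracy $\epsilon$ in $O(\log(1/\epsilon))$ sweeps.*

### 3.3 Asymptotic distribution along the solution path

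Represent $\hat S$ by the parameter $\hat\theta$ with $R_0^\top\hat R/p_1=I$ and $C_0^\top\hat C/p_2=I$. With $z_{tj}=F_{0t}c_{0j}$, define
$$\Phi_i=\operatorname{avg}_{t,j}\mathbb E\psi'(e_{tij})\,z_{tj}z_{tj}^\top,\qquad \Sigma_i=\operatorname{avg}_{t,j}\mathbb E\psi^2(e_{tij})\,z_{tj}z_{tj}^\top,\qquad \xi_i^r=\Phi_i^{-1}\operatorname{avg}_{t,j}\psi(e_{tij})z_{tj}.$$
Define $\xi_j^c$ and $\operatorname{Vec}(\xi_t^F)$ in the same way, with regressors $F_{0t}^\top r_{0i}$ and $c_{0j}\otimes r_{0i}$. Put $\eta=(\log N/n)^{1/2}$.

**Theorem 3.5.** *Under Assumptions 1–3, $\|\hat\theta-\theta_0\|_2=O_p(D^{-1})$ and $\|\hat\theta-\theta_0\|_\infty=O_p(D^{-1}\sqrt{\log N})$. Suppose also that the errors have uniformly bounded densities. Then, for each $i,j,t$, the quantities*
$$\hat r_i-r_{0i}-\xi_i^r,\qquad \hat c_j-c_{0j}-\xi_j^c,\qquad \hat F_t-F_{0t}-\xi_t^F$$
*are $O_p(\eta/D)$. Consequently:*

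1. *If $Tp_2\log N=o(nD^2)$, then $\sqrt{Tp_2}\,\Sigma_i^{-1/2}\Phi_i(\hat r_i-r_{0i})\to_dN(0,I)$. The analogous statements hold for $\hat c_j$ and $\hat F_t$.*
2. *Let $V$ be the variance of $\xi_i^{r\top}F_{0t}c_{0j}+r_{0i}^\top\xi_t^Fc_{0j}+r_{0i}^\top F_{0t}\xi_j^c$. If $\liminf D^2V>0$, then $V^{-1/2}(\hat S_{tij}-S_{0,tij})\to_dN(0,1)$.*

*The same conclusions hold for the iterates of Theorem 3.4, aligned in the same way, once $s$ exceeds a constant multiple of $\log N$.*

The condition in part (1) includes the regime $p_1\asymp Tp_2$ of HKLZ. It also includes the balanced regime $T\asymp p_1\asymp p_2$.

## 4. Discussion

The theory of the global Huber minimizer does not transfer to randomly started IHR. It does transfer after one winsorized step, and the statistic $\Gamma$ checks the result.

The models in Theorem 3.1 are worst cases that depend on $\tau$ and $\varepsilon$. They do not contradict the favorable simulations in HKLZ. Our results concern a fixed threshold, as does their theory. We have not analyzed implementations that re-estimate the scale inside every regression, nor dependent errors. We also do not know whether random starts can fail with a single factor and identically distributed errors.

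## Appendix A. Paths in models with finitely many types

In Appendices A and B, $T=p_1=p_2=n$. Rows, columns and periods are divided into finitely many types $\alpha,\beta,\gamma$, with fixed positive rational proportions $\pi_\alpha,\pi_\beta,\pi_\gamma$. The true parameters depend only on the types, and the error law depends only on $(\alpha,\beta)$.

The loss is convex, even and Lipschitz. Its smoothed versions $\bar\rho_{\alpha\beta}$ are $C^2$ with positive second derivative, so they are nonnegative and coercive. Write $\bar\psi=\bar\rho'$.

A *type parameter* $\vartheta=(r_\alpha,c_\beta,F_\gamma)$ is a parameter that is constant on types. The corresponding arrays form a closed set $\mathcal M$ in a space of fixed dimension. On this set,
$$\bar L(M)=\mathbb EL(M)=\sum_{\alpha,\beta,\gamma}\pi_\alpha\pi_\beta\pi_\gamma\,\bar\rho_{\alpha\beta}(S_{0,\alpha\beta\gamma}-M_{\alpha\beta\gamma}).$$

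A *trap at level $\ell$* is a set $\mathcal K$ of full-rank arrays that is both open and closed in the compact set $\{M\in\mathcal M:\bar L(M)\le\ell\}$. Let $\mathcal K^*$ be the compact set of type parameters with normalized loadings whose arrays lie in $\mathcal K$.

**Lemma A.1.** *Let $\mathcal K$ be a trap at level $\ell$, and fix $\ell'<\ell$ and $\varepsilon>0$. There is $\delta>0$ such that the following holds with probability tending to one. If a path starts within $\delta$ of some $\vartheta\in\mathcal K^*$ with $\bar L(S(\vartheta))\le\ell'$, then every iterate is within $\varepsilon$ of $\mathcal K^*$ after a change of basis. Distances are in $\|\cdot\|_\infty$.*

*Proof.* For bounded $\theta$, the objective of the $i$th row regression is an average of $n^2$ independent bounded terms. It is a Lipschitz function of $O(n)$ coordinates of $\theta$. Hoeffding's inequality and an $n^{-1}$-net show that it is within $O(\sqrt{\log n/n})$ of its expectation, uniformly in $i$ and in bounded $\theta$. The same holds for the column and period regressions, and hence for $L$. We work on this event.

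Consider the population sweep $\mathcal P$, which minimizes $\bar L$. At $\vartheta\in\mathcal K^*$, full rank makes each row regression strictly convex and coercive. Its solution is therefore unique and continuous in $\vartheta$. The segment from the old array to the new one lies in $\mathcal M$. By convexity it lies in the sublevel set, so it lies in $\mathcal K$. Repeating this for the other two blocks shows that $\mathcal P$ is continuous on $\mathcal K^*$ and that $S(\mathcal P\vartheta)\in\mathcal K$.

Now let $\theta$ be within $\delta$ of $\vartheta\in\mathcal K^*$, and freeze its regressors. The expected objective for row $i$ depends on $i$ only through its type. It is strongly convex on bounded sets and within $O(\delta)$ of the population objective at $\vartheta$. By convexity, every sample minimizer is within $o(1)$ of its minimizer.

Apply this to the three blocks in turn. The next iterate $\theta^+$ is within $o(1)$ of a type parameter $\vartheta^+$. Moreover, $\vartheta^+$ is arbitrarily close to $\mathcal P\vartheta$ if $\delta$ is small. Both statements are uniform. Since the sample loss never increases along the path,
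$$\bar L(S(\vartheta^+))\le L(\theta^{(0)})+o(1)\le\ell'+O(\delta)+o(1)<\ell .$$

The set $\mathcal K$ has positive distance from the rest of the sublevel set. Thus $S(\vartheta^+)\in\mathcal K$ when $\delta$ is small. A bounded change of basis now puts $\theta^+$ within $o(1)$ of $\mathcal K^*$, and induction applies. Errors do not accumulate, because the displayed bound always uses the initial loss. ∎

Next take the Huber loss, the true factor numbers, and errors $N(0,\sigma_{\alpha\beta}^2)$. Put $v=\sum\pi_\alpha\pi_\beta\sigma_{\alpha\beta}^2$. From the random start define
$$A=n^{-1/2}\sum_ir_i^{(0)}r_{0i}^\top,\qquad W_\beta=n^{-1/2}\sum_{j\in\beta}c_j^{(0)},\qquad B=\sum_\beta c_{0\beta}W_\beta^\top,\qquad \Theta_\gamma=AF_{0\gamma}B.$$
With $Z$ a standard Gaussian matrix, set
$$r_\alpha=H_\alpha^{-1}\sum_{\beta,\gamma}\pi_\gamma\bar\psi_{\alpha\beta}(S_{0,\alpha\beta\gamma})\Theta_\gamma W_\beta,\qquad H_\alpha=\sum_{\beta,\gamma}\pi_\beta\pi_\gamma\bar\psi'_{\alpha\beta}(S_{0,\alpha\beta\gamma})(\Theta_\gamma\Theta_\gamma^\top+vk_2I),\tag{A.1}$$
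$$c_\beta=\arg\min_c\sum_{\alpha,\gamma}\pi_\alpha\pi_\gamma\,\mathbb E\bar\rho_{\alpha\beta}\big(S_{0,\alpha\beta\gamma}-r_\alpha^\top(\Theta_\gamma+\sqrt vZ)c\big).\tag{A.2}$$
Let $F_\gamma$ solve the population regression on these loadings. This defines a type parameter $\vartheta_1(A,W)$. It is continuous on the open set $\mathcal O$ where both loading matrices have full rank.

**Lemma A.2.** *The matrix $A$ and the vectors $W_\beta$ converge in law to independent Gaussian variables. In the limit, $A$ has independent $N(0,R_0^\top R_0/n)$ rows and $W_\beta\sim N(0,\pi_\beta I)$. When $(A,W)$ lies in a compact subset of $\mathcal O$, we have $\|\theta^{(1)}-\vartheta_1(A,W)\|_\infty\to_p0$ after a change of basis.*

*Proof.* Normalization multiplies each Gaussian starting matrix by $I+o_p(1)$ and by an orthogonal matrix. The latter is a change of basis. This gives the limit law.

Condition on the start. We may assume that its rows are $O(\sqrt{\log n})$ and that $n^{-1}\sum_{i\in\alpha}r_i^{(0)}r_i^{(0)\top}\to\pi_\alpha I$, and likewise for columns. Rescale the initial factors to $\tilde F_t=nF_t^{(0)}=\Theta_\gamma+Z_t$. The $Z_t$ are i.i.d. centered Gaussian matrices whose covariance tends to $vI$.

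*Rows.* Put $z_{tj}=\tilde F_tc_j^{(0)}$. The vector $\sqrt n\,r_i^{(1)}$ solves $\Psi_i(r)=0$, where
$$\Psi_i(r)=\sqrt n\operatorname{avg}_{t,j}\psi(x_{tij}-n^{-1/2}r^\top z_{tj})z_{tj}.$$
We have $\Psi_i(0)=\operatorname{avg}_t\tilde F_ty_{ti}$, with $y_{ti}=n^{-1/2}\sum_j\psi(x_{tij})c_j^{(0)}$. The summands are independent and sub-exponential. Also $\mathbb Ey_{ti}=\sum_\beta\bar\psi_{\alpha\beta}(S_{0,\alpha\beta\gamma})W_\beta$, and
$$\mathbb E(Z_ty_{ti})=n^{-3/2}r_i^{(0)}\sum_j\mathbb E\{e_{tij}\psi(x_{tij})\}|c_j^{(0)}|^2=o(1).$$
Bernstein's inequality gives $\Psi_i(0)=H_\alpha r_\alpha+o_p(1)$, uniformly in $i$.

The linear term of $\Psi_i$ is $-\operatorname{avg}_{t,j}\psi'(x_{tij})z_{tj}z_{tj}^\top r$. Average first over $j$, using Hoeffding's inequality uniformly in $(t,i)$, and then over $t$. The term becomes $-H_\alpha r+o_p(1)$.

For bounded $r$, the remainder involves only cells with $\big||x_{tij}|-\tau\big|\lesssim n^{-1/2}\log n$. Since $|z_{tj}|\lesssim\log n$ with probability tending to one, it is $O_p(n^{-1/2}\log^3n)$ uniformly. Convexity gives $\max_i|\sqrt n\,r_i^{(1)}-r_\alpha|\to_p0$.

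*Columns and factors.* Replacing $\sqrt n\,r_i^{(1)}$ by $r_\alpha$ changes each column objective by $o_p(1)|c|$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution functions of $\{e_{tij}:i\in\alpha\}$ converge uniformly in $(t,j,\alpha)$. Since $\psi$ has bounded variation,
$$\operatorname{avg}_{i\in\alpha}\{\rho(x_{tij}-u)-\rho(x_{tij})\}=\bar\rho_{\alpha\beta}(S_{0,\alpha\beta\gamma}-u)-\bar\rho_{\alpha\beta}(S_{0,\alpha\beta\gamma})+o_p(1)|u|,$$
uniformly in $u,t,j$. Substitute $u=r_\alpha^\top\tilde F_tc$ and average over $t$. The limit is the objective in (A.2), up to a constant. It is strictly convex and coercive, so the minimizers converge uniformly in $j$. The factor regressions converge as in Lemma A.1. ∎

Together, the lemmas show that the limiting probability of staying near a trap $\mathcal K$ forever is at least the Gaussian probability of the open event
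$$\{(A,W)\in\mathcal O:\ S(\vartheta_1)\in\mathcal K,\ \bar L(S(\vartheta_1))<\ell\}.\tag{A.3}$$

## Appendix B. Proofs of Theorems 3.1 and 3.2

Let $\mathbb T_K=\{2\pi l/K:0\le l<K\}$, with $K$ divisible by 4. Put
$$u_h(\phi)=\sqrt2\begin{pmatrix}\cos h\phi\\ \sin h\phi\end{pmatrix},\qquad J(\gamma)=\begin{pmatrix}\cos\gamma&-\sin\gamma\\-\sin\gamma&-\cos\gamma\end{pmatrix}.$$
Then $J(\gamma)^2=I$ and $\cos h(\phi+\omega+\gamma)=\tfrac12u_h(\phi)^\top J(h\gamma)u_h(\omega)$.

### B.1 Proof of Theorem 3.2

*Choosing the harmonics.* The function $\bar\psi$ is odd, strictly increasing and bounded. Its inverse is unbounded on a bounded interval, so it fails to be a polynomial on some $[-\lambda,\lambda]$ in its domain. Hence $y(s)=\bar\psi^{-1}(\lambda\cos s)$ has infinitely many nonzero Fourier coefficients. By symmetry they all belong to odd cosines.

For large $K$, the expansion of $y$ on $\mathbb T_K$ therefore has at least $q$ nonzero coefficients at odd frequencies $3\le h<K/2$. Let $a>0$ be its coefficient at frequency one, so $a\le2\max|y|$.

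On the span of $\cos hs$ with $h$ odd and $3\le h<K/2$, consider
$$f(g)=\operatorname{avg}_{s\in\mathbb T_K}\bar\rho(a\cos s-g(s)).$$
Its unique minimizer is $a\cos s-y(s)$, since $\bar\psi(y(s))=\lambda\cos s$ is orthogonal to the span.

Let $g^\dagger$ minimize $f$ among functions with at most $q$ nonzero coefficients. It has exactly $q$. Otherwise all partial derivatives would vanish, and it would be the unrestricted minimizer, which has at least $q$.

Let $\mathcal H$ be the set of its frequencies. Let $U$ be the span of $\cos hs$ and $\sin hs$ for $h\in\mathcal H$. The function $G(s)=\bar\psi(a\cos s-g^\dagger(s))$ is even and is orthogonal to these cosines. Hence $G\perp U$.

*The local minimum.* Take row, column and period types $\phi,\omega,\gamma\in\mathbb T_K$ in equal proportions. Set $r_{0\phi}=u_1(\phi)$, $c_{0\omega}=u_1(\omega)$ and $F_{0\gamma}=\frac a2J(\gamma)$. Then $S_0=a\cos(\phi+\omega+\gamma)$, and Assumption 1 holds.

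All three unfoldings of $M^\dagger=g^\dagger(\phi+\omega+\gamma)$ have column space $U$. This space has dimension $2q$ and is orthogonal to $u_1$.

Let $\Pi$ project onto $U^\perp$. The array $G=G(\phi+\omega+\gamma)$ is fixed by $\Pi$ in each of its three modes. Take $M\in\mathcal M$ with $d=\|M-M^\dagger\|_2$ small, and let $P_1,P_2$ project onto its two loading spaces. Then $\|\Pi P_1\|+\|\Pi P_2\|\lesssim d$, and $\|(I\otimes I\otimes\Pi)M\|_2\le d$. Consequently
$$\operatorname{avg}\,G\,(M-M^\dagger)=\operatorname{avg}\,G\cdot(\Pi P_1\otimes\Pi P_2\otimes\Pi)M=O(d^3).$$
Local strong convexity of $\bar\rho$ gives, for some $\mu_0>0$,
$$\bar L(M)-\bar L(M^\dagger)\ge\mu_0d^2-O(d^3).$$
The same calculation applies to arrays in $\mathcal S$ that are not constant on types. This proves part (1).

Any sufficiently small closed ball $\mathcal B$ about $M^\dagger$ in $\mathcal M$ consists of full-rank arrays. On its boundary, $\bar L\ge\bar L(M^\dagger)+4b$ for some $b>0$. Thus $\{M\in\mathcal B:\bar L(M)\le\bar L(M^\dagger)+3b\}$ is a trap. Lemma A.1 gives part (2).

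*The characterization.* If $\bar\rho$ is not quadratic, then $\bar\psi(a\cos s)$ is not a multiple of $\cos s$ for some $a$. For large $K$ it has a nonzero coefficient on $\mathbb T_K$ at an odd frequency $3\le h<K/2$. The minimizer of $f$ along $\cos hs$ is then nonzero, and the preceding argument applies with $q=1$.

If $\bar\rho$ is quadratic, a full-rank stationary point satisfies
$$S_t=P_RS_{0t}P_C,\qquad (I-P_R)\sum_tS_{0t}P_CS_{0t}^\top R=0.$$
The sum has rank $m_1$, and its range lies in both $\operatorname{span}R$ and $\operatorname{span}R_0$. Since $m_1\ge k_1$, these spaces coincide. The same holds for columns, so $S=S_0$. ∎

### B.2 Proof of Theorem 3.1(1)

Apply Section B.1 with $q=2$, the Huber loss and $N(0,1)$ errors. Keep $K,a,U,M^\dagger,\mathcal B,b$ and $\mathcal H=\{h_1,h_2\}$, and denote that population objective by $\bar L_0$. Choose $\mathcal B$ so small that $\|P_1P_{u_1}\|\le1/10$ on it.

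For odd $h<K/2$, put $g_h=2\operatorname{avg}_s\bar\psi(a'\cos s)\cos hs$. As $a'\to\infty$, it tends to $\pm(4\tau/K)\cot(\pi h/K)\ne0$. Fix $a'$ with $g_{h_1}g_{h_2}\ne0$. Then fix a rational $\nu\in(0,1/4)$ with $\nu\tau a'<b$.

*The model.* It depends on a large $\Lambda$ and a small rational $\iota$. There are $K$ *ordinary* row types $\phi$, each of proportion $(1-2\iota^2)/K$, with loadings $(u_1(\phi),0,0)$. There are two *special* row types, each of proportion $\iota^2$, with loadings $(0,0,1/\iota,0)$ and $(0,0,0,1/\iota)$. Columns are constructed in the same way.

Put
$$Q_\gamma=\begin{pmatrix}0&J(h_1\gamma)\\J(h_2\gamma)&0\end{pmatrix},\qquad Q_*=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}.$$
The periods are as follows.

| Period types | Proportion of each | True factor |
|---|---|---|
| main, $\gamma\in\mathbb T_K$ | $(1-2\nu)/K$ | $\operatorname{diag}(\frac a2J(\gamma),0)$ |
| steering, $\gamma\in\mathbb T_K$ | $\nu/K$ | $\operatorname{diag}(\frac{a'}2J(\gamma),0)+\Lambda Q_\gamma$ |
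| one leverage type | $\nu$ | $\Lambda^2Q_*$ |

The terms containing $\Lambda$ affect only special rows and columns, and they contribute $O(\Lambda^2\iota)$ to $\|S_0\|_1$. They are negligible in the loss as $\iota\to0$, but they dominate the linear projection in the random start.

*The trap.* Let $M_{\rm core}$ be the restriction of $M$ to ordinary rows, ordinary columns and main periods. Its weight is $w_0=(1-2\nu)(1-2\iota^2)^2$, so $\bar L(M)\ge w_0\bar L_0(M_{\rm core})$. Therefore
$$\mathcal K=\{M\in\mathcal M:M_{\rm core}\in\mathcal B,\ \bar L(M)\le\ell\},\qquad \ell=w_0\{\bar L_0(M^\dagger)+3b\},$$
is a trap.

The first two columns of $R_0$ are supported on ordinary rows. On $\mathcal K$ they are nearly orthogonal to the fitted loadings, so $\operatorname{tr}(P_RP_{R_0})\le2.02$. Thus $\mathcal D^2\ge0.495>4/9$ on $\mathcal K$.

*The first sweep as $\iota\to0$.* Realize the Gaussian limits of Lemma A.2 on one probability space for all $\iota$. The two special vectors $W_\beta$ are $\iota V_1$ and $\iota V_2$, with $V_1,V_2$ standard Gaussian. The first two rows of $B$ are $\sum_\omega u_1(\omega)W_\omega^\top$, and the last two are $V_1^\top,V_2^\top$. In the limit, $A$ and $B$ are almost surely invertible.

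Fix $\Lambda$. Special columns contribute $O(\iota)$ to (A.1). For a special row the signal vanishes in main periods, so $H_\alpha$ is bounded below and $r_\alpha=O(1)$. Special rows therefore disappear from (A.2) for ordinary columns.

For a special column, the objective (A.2) is $O(1/\iota)$ at $c=0$. If the limiting ordinary row loadings are not all zero, the Gaussian term makes it grow linearly in $|c|$, so $c_\beta=O(1/\iota)$. Since special types have proportion $\iota^2$, their loadings tend to zero in mean absolute value. They also disappear from the factor regressions in main periods.

*The first sweep as $\Lambda\to\infty$.* Write $\Omega=AQ_*B$. For ordinary rows, the leverage type dominates $H_\phi$, which is asymptotic to $\Lambda^4\nu\bar\psi'(0)\Omega\Omega^\top$. That type contributes nothing to the numerator in (A.1), because $\bar\psi(0)=0$. The steering periods dominate the numerator. Up to a common scalar, $r_\phi$ tends to
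$$\tilde r_\phi=(\Omega\Omega^\top)^{-1}A\sum_{\omega,\gamma}\bar\psi\big(a'\cos(\phi+\omega+\gamma)\big)Q_\gamma BW_\omega.$$

Use this scaling of the rows. Substitute $c=\Lambda^{-3}c'$ in the first-order condition of (A.2), and divide by $\Lambda$. The steering periods give a constant term, the leverage type gives a term linear in $c'$, and all other terms vanish in the limit. If $\tilde\Sigma=\sum_\phi\tilde r_\phi\tilde r_\phi^\top$ is invertible, then up to a common scalar $c_\omega$ tends to
$$\tilde c_\omega=(\Omega^\top\tilde\Sigma\Omega)^{-1}B^\top\sum_{\phi,\gamma}\bar\psi\big(a'\cos(\phi+\omega+\gamma)\big)Q_\gamma^\top A^\top\tilde r_\phi.$$

The entries of $Q_\gamma$ belong to $U$. Summing over $\gamma$ shows that every coordinate of $\tilde r$ and of $\tilde c$ belongs to $U$.

We claim that the coordinates of each span $U$ almost surely. The two relevant determinants are rational functions of the Gaussian variables, so one nonsingular instance suffices. Take $A=I$, let $V_1,V_2$ be the last two coordinate vectors, and take
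$$W_\omega=K^{-1}\big(u_1(\omega)+u_{h_2}(\omega),\ u_{h_1}(\omega)\big).$$
Then $B=I$. We use the identity
$$\operatorname{avg}_\omega\bar\psi\big(a'\cos(\phi+\omega+\gamma)\big)u_h(\omega)=\tfrac12g_hJ(h\gamma)u_h(\phi),$$
together with $\sum_\gamma J(h_2\gamma)J(\gamma)=0$. These give
$$\tilde r_\phi\propto\big(g_{h_1}u_{h_1}(\phi),\ g_{h_2}u_{h_2}(\phi)\big).$$
Likewise, $\tilde c_\omega$ is an invertible linear image of $\big(g_{h_2}^2u_{h_2}(\omega),\ g_{h_1}^2u_{h_1}(\omega)\big)$. The claim follows.

*Conclusion.* In the iterated limit, both ordinary loading spaces equal $U$. Since $G\perp U$, the factor regressions in main periods return the slices of $M^\dagger$. In the other periods, the optimized loss is at most its value at $F=0$. The limiting upper bound for $\bar L(S(\vartheta_1))$ is therefore
$$(1-2\nu)\bar L_0(M^\dagger)+\nu\tau a'<(1-2\nu)\{\bar L_0(M^\dagger)+3b\}=\lim\ell.$$
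By Fatou's lemma, we can fix $\Lambda$ large and then $\iota$ small so that (A.3) has probability greater than $1-\varepsilon$.

It remains to check the assumptions. A change of basis normalizes the loadings. The two second moment matrices of the factors are positive definite, because $Q_*$ is invertible. HKLZ also require simple eigenvalues. An arbitrarily small perturbation of the $F_{0\gamma}$ achieves this, since the discriminants are nonzero polynomials. By continuity, a small perturbation preserves the trap and the strict probability bound. A final rotation diagonalizes both matrices. ∎

### B.3 Proof of Theorem 3.1(2)

Take $K$ row types and $K$ column types in equal proportions, with one period type. Let $r_{0i}=c_{0j}=F_{0t}=1$. The error standard deviation is $1$ when $\alpha=\beta$ and $\sigma$ otherwise. Denote the smoothed losses by $\bar\rho_1$ and $\bar\rho_\sigma$. Note that $0<\bar\psi_\sigma'\le\tau/\sigma$.

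Put $\ell=\bar\rho_1(1)/(2K^2)$. If $\bar L(M)\le\ell$, no diagonal entry $M_{\alpha\alpha}$ vanishes, so no loading vanishes. The partition of the row types by the sign of $r_\alpha$ is therefore locally constant on this sublevel set.

The arrays for which both sign classes contain at least $0.45K$ types form a trap. On it, Cauchy–Schwarz gives $(\sum r_\alpha)^2\le0.55K\sum r_\alpha^2$. Hence $\mathcal D^2\ge0.45>4/9$.

Let $\sigma\to\infty$, so that $v\to\infty$. The quantity $H_\alpha$ does not depend on $\alpha$. Up to a common scalar, (A.1) gives $r_\alpha\to W_\alpha$.

In (A.2), put $c=\Theta c'/v$. Gaussian integration by parts turns the first-order condition into
$$\sum_\alpha r_\alpha\,\mathbb E\{\bar\psi_{\alpha\beta}(y_\alpha)-r_\alpha c'\bar\psi'_{\alpha\beta}(y_\alpha)\}=0,\qquad y_\alpha=1-r_\alpha c'\,\Theta\,(\Theta/v+Z/\sqrt v).$$
The left side is monotone in $c'$ and converges to $W_\beta\{\bar\psi_1(1)-W_\beta c'\bar\psi_1'(1)\}$. Thus $c_\beta\to1/W_\beta$, up to a common scalar.

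A suitable factor value now makes all diagonal entries tend to one, while the other entries remain bounded. Hence $\bar L(S(\vartheta_1))\to0$ almost surely.

Choose $K$ so that both sign classes of the independent Gaussian variables $W_\alpha$ contain at least $0.45K$ types with probability at least $1-\varepsilon/2$. Then choose $\sigma$ large. The event (A.3) has probability at least $1-\varepsilon$, and the model satisfies all the stated assumptions. ∎

## Appendix C. Proofs of Theorems 3.3–3.5

Put $\zeta=D^{-1}\sqrt{\log N}\le\eta$ and $w_{tij}=1\{|e_{tij}|\le\tau/2\}$. Multiply either $\psi(e)$ or $w-\mathbb Ew$ by a product of at most four coordinates of $r_{0i},c_{0j},F_{0t}$. By Hoeffding's inequality and a union bound, the following holds with probability tending to one:

> **(E)** Every average of such an array over one index is $O(\eta)$, and every average over two indices is $O(\zeta)$.

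The standard bound for matrices with independent bounded centered entries also applies. The $p_1\times Tp_2$ unfoldings of $\psi(e)$ and $w-\mathbb Ew$ have spectral norm $O(\sqrt{N/n})$ with probability tending to one. We work on these events, with $n$ large.

Gradients are taken in the inner product of $\|\cdot\|_2$. Let $\mathcal V$ be the space of perturbations $\Delta$ with $R_0^\top\Delta R=0$ and $C_0^\top\Delta C=0$. Define
$$(\mathcal J\Delta)_{tij}=\Delta r_i^\top F_{0t}c_{0j}+r_{0i}^\top\Delta F_tc_{0j}+r_{0i}^\top F_{0t}\Delta c_j.$$
For $\Delta\in\mathcal V$, the three terms are orthogonal. Hence $\|\mathcal J\Delta\|_2\gtrsim\|\Delta\|_2$ on $\mathcal V$, and also when $\Delta$ is supported in one block.

### C.1 Three local lemmas

**Lemma C.1.** *Let $p\in\{1,\infty\}$ and $\|S(\theta)-S_0\|_p\le\delta$, with $\delta$ small. After a change of basis, $\theta-\theta_0\in\mathcal V$ and $\|\theta-\theta_0\|_p\lesssim\delta$.*

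*Proof.* Write $S=S(\theta)$ and $z_{tj}=F_{0t}c_{0j}$. Define
$$r_i'=(\operatorname{avg}_{t,j}z_{tj}z_{tj}^\top)^{-1}\operatorname{avg}_{t,j}S_{tij}z_{tj}.$$
Then $R'$ is within $O(\delta)$ of $R_0$ in $\|\cdot\|_p$, and $R_0^\top R'/p_1=I+O(\delta)$. The columns of $R'$ lie in the span of $R$, so they form a basis of it. Use $R'(R_0^\top R'/p_1)^{-1}$ as the new row loadings, and treat the columns in the same way. In these bases $F_t=R_0^\top S_tC_0/(p_1p_2)$, which gives the last bound. ∎

**Lemma C.2.** *There are $\delta_1,\mu>0$ such that the following hold on $\mathcal N=\{\|\theta-\theta_0\|_\infty\le\delta_1\}$. The objective $L$ has a Lipschitz gradient. It is $\mu$-strongly convex along $\mathcal V$ and in each single block. Each individual regression is strongly convex, with a uniform constant.*

*Proof.* The Lipschitz property follows because $\psi$ is bounded and Lipschitz. Along a line with direction $\Delta$, the second derivative of $L$ is almost everywhere
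$$\operatorname{avg}\psi'(x-S)\dot S^2-\operatorname{avg}\psi(x-S)\ddot S.$$
For small $\delta_1$ we have $\psi'(x-S)\ge w$, and $\|\dot S-\mathcal J\Delta\|_2\lesssim\delta_1\|\Delta\|_2$.

Each term in $(\mathcal J\Delta)^2$ involves perturbations at no more than two of the three indices. Averaging first over a remaining index and using (E) gives
$$\operatorname{avg}w(\mathcal J\Delta)^2\ge a_0\|\mathcal J\Delta\|_2^2-O(\eta)\|\Delta\|_2^2.$$

Each term of $\ddot S$ contains two perturbations and one unperturbed parameter. Replace that parameter by its true value, and replace $\psi(x-S)$ by $\psi(e)$. This costs $O(\delta_1)\|\Delta\|_2^2$. Averaging first over the unperturbed index bounds what remains by $O(\eta)\|\Delta\|_2^2$. The claims about $L$ follow.

Finally, the Hessian of a row regression is at least $\operatorname{avg}_{t,j}w_{tij}F_tc_jc_j^\top F_t^\top$. By (E) and Assumption 1 this is uniformly positive definite. The other regressions are treated in the same way. ∎

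**Lemma C.3.** *Suppose two blocks are within a small $\delta$ of their true values in $\|\cdot\|_1$. Then every solution of the regressions for the third block is within $O(\delta+\zeta)$ of its true value in $\|\cdot\|_\infty$.*

*Proof.* Consider row $i$. Its regressors $z'_{tj}$ satisfy $\operatorname{avg}|z'_{tj}-z_{tj}|\lesssim\delta$. For bounded $r$,
$$|\psi(x-r^\top z')z'-\psi(x-r^\top z)z|\lesssim|z'-z|.\tag{C.1}$$
With the true regressors, the objective is strongly convex near $r_{0i}$, and its gradient at $r_{0i}$ is $O(\zeta)$. By (C.1), the actual gradient points strictly outward on a sphere of radius $O(\delta+\zeta)$ about $r_{0i}$. Convexity confines every minimizer to the interior. The other blocks are treated in the same way. ∎

### C.2 Proof of Theorem 3.3

*Part (1).* Let $\mathcal N_0=\mathcal N\cap(\theta_0+\mathcal V)$. Let $\hat\theta$ minimize $L$ on this compact convex set, and put $\hat S=S(\hat\theta)$.

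Call $\theta\in\mathcal N_0$ *good* if $L(\theta)\le\delta_2$, where $\delta_2$ is a small constant. We have $L(\theta_0)=0$ and $\|\nabla L(\theta_0)\|_2\lesssim\zeta$. Strong convexity therefore gives $\|\theta-\theta_0\|_2\lesssim\sqrt{\delta_2}+\zeta$ for good $\theta$.

By Lemma C.3, all three steps of the next sweep remain in $\mathcal N$. By Lemma C.1, the result lies in $\mathcal N_0$ after a change of basis. It is good because the loss does not increase. The same two lemmas show that, for small $\delta_0$, any start with $\|S^{(0)}-S_0\|_1\le\delta_0$ becomes good after one sweep.

Let $\theta^0=\theta$ be good, and let $\theta^1,\theta^2,\theta^3$ be the three steps of its sweep. The gradient in block $l$ vanishes at $\theta^l$. Lemma C.2 gives
$$L(\theta)-L(\theta^3)\ge\frac\mu2\sum_{l=1}^3\|\theta^l-\theta^{l-1}\|_2^2\gtrsim\|\nabla L(\theta)\|_2^2\gtrsim L(\theta)-L(\hat\theta).\tag{C.2}$$
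Thus the loss gap contracts geometrically. By strong convexity on $\mathcal N_0$, so does the bound on $\|\theta^{(s)}-\hat\theta\|_2$.

The point $\hat\theta$ is good, so (C.2) shows that it is a fixed point with zero gradient. Strong convexity and Lemma C.3 give
$$\|\hat\theta-\theta_0\|_2\lesssim\|\nabla L(\theta_0)\|_2,\qquad \|\hat\theta-\theta_0\|_\infty\lesssim\zeta.\tag{C.3}$$
Now compare each regression with the corresponding regression at $\hat\theta$, using (C.1) and Lemma C.2. This gives $\|S^{(s+1)}-\hat S\|_\infty\lesssim\|\theta^{(s)}-\hat\theta\|_2$ and proves part (1).

*Part (2).* We show that there is $b>0$ such that, with probability tending to one,
$$L(S)\le b\quad\Longrightarrow\quad\|S-S_0\|_1\le\delta_0\tag{C.4}$$
for every array in the class under consideration.

For any real $u$,
$$\rho(e-u)-\rho(e)\ge-\psi(e)u+wH_{\tau/2}(u).$$
Suppose an array $\Delta$ has entries bounded by a fixed constant and row unfolding of rank at most $2k_1$. Any fixed polynomial applied entrywise to $\Delta$ again has bounded entries and bounded rank. Its average against $\psi(e)$ or $w-\mathbb Ew$ is $O(n^{-1/2})$, by the spectral norm bounds. Approximate $H_{\tau/2}$ uniformly by polynomials and apply Jensen's inequality. Uniformly over such $\Delta$,
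$$\operatorname{avg}\{\rho(e-\Delta)-\rho(e)\}\ge a_0H_{\tau/2}(\|\Delta\|_1)-o(1).\tag{C.5}$$
This proves (C.4) for bounded arrays.

Now assume uniform integrability, and let $\Delta=S-S_0$ be unrestricted. We have
$$\rho(e-u)-\rho(e)\ge\tau|u|-2\tau|e|-\tau^2/2.\tag{C.6}$$
So $L(S)\le1$ implies $\|\Delta\|_1\lesssim1$, with probability tending to one.

Take an Auerbach basis of the column space of the unfolding of $\Delta$, in the mean absolute norm. It gives
$$\Delta_{tij}=\sum_{l\le2k_1}u_{il}v_{l,tj},\qquad \operatorname{avg}_i|u_{il}|\le1,\qquad |v_{l,tj}|\le\operatorname{avg}_i|\Delta_{tij}|.$$
Set to zero the rows with $\sum_l|u_{il}|>K$ and the unfolded columns with $\max_l|v_{l,tj}|>K$. This removes a fraction $O(1/K)$ of the cells. The resulting array $\Delta'$ has rank at most $2k_1$ and entries bounded by $K^2$.

Apply (C.5) to $\Delta'$ and (C.6) to the removed cells:
$$L(S)\ge a_0H_{\tau/2}(\|\Delta'\|_1)+\tau\|\Delta-\Delta'\|_1-\epsilon_K-o_p(1).$$
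Here $\epsilon_K\to0$ as $K\to\infty$. Indeed, the contribution of $|e|$ on the removed cells is at most $O(K^{-1/2})+\operatorname{avg}|e|1\{|e|>\sqrt K\}$, and the weak law of large numbers applies. Choosing $K$ large proves (C.4).

Finally, suppose $L(S)\le L(\hat S)\le0$. By (C.4) and part (1), every path from $S$ has nonincreasing loss with limit $L(\hat S)$. No step can then decrease the loss, so the constant sequence is a path. Part (1) forces $S=\hat S$.

*Part (3).* After a factor regression, the normal equations give $\operatorname{avg}\psi(x-S)S=0$. Convexity then gives, for every iterate $S=S^{(s)}$ with $s\ge1$,
$$L(S)\le\operatorname{avg}\psi(x-S)(S_0-S)=\operatorname{avg}\psi(x-S)S_0\le\sqrt{k_1}\,\|S_0\|_2\,\Gamma(S).$$
If $\Gamma(S^{(s)})\le\gamma_0$ for a small constant $\gamma_0$, then (C.4) and part (1) apply from that iterate onward.

Since $\mathbb E\|\nabla L(\theta_0)\|_2^2\lesssim D^{-2}$, (C.3) gives $\|\hat S-S_0\|_2=O_p(D^{-1})$. Hence
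$$\Gamma(\hat S)\le\Gamma(S_0)+\|\hat S-S_0\|_2=O_p(n^{-1/2}).\qquad∎$$

### C.3 Proof of Theorem 3.4

By symmetry and tightness,
$$\epsilon_n:=\|\mathbb EY-S_0\|_\infty\le\|S_0\|_\infty\sup_{t,i,j}\mathbb P\big(|e_{tij}|>\kappa-\|S_0\|_\infty\big)\to0.$$
Take $R_*$ and $C_*$ unnormalized, and put
$$U_t=p_2^{-1/2}Y_tC_*,\qquad Q=(Tp_1)^{-1}\sum_tU_tU_t^\top,\qquad B=p_2^{-1/2}C_0^\top C_*,\qquad \Omega=\operatorname{avg}_tF_{0t}BB^\top F_{0t}^\top.$$
Then $R^{(0)}$ is a multiple of $QR_*$. We bound $|Q-p_1^{-1}R_0\Omega R_0^\top|$ by three terms, conditioning on $C_*$.

- Since $\mathbb E(U_t\mid C_*)=R_0F_{0t}B+p_2^{-1/2}(\mathbb EY_t-S_{0t})C_*$, the winsorization bias contributes $O_p(\epsilon_n)$.
- The conditional covariance term is diagonal, with entries $O_p(\kappa^2/p_1)$. It contributes $O_p(\kappa^2p_1^{-1/2})$.
- The $U_t$ are conditionally independent, and $\mathbb E|U_t|^4\lesssim p_1^2\kappa^4$. Their fluctuation contributes $O_p(\kappa^2T^{-1/2})$.

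All three are $o_p(1)$. Since $R_*$ is Gaussian and independent of $Q$,
$$\big|QR_*-p_1^{-1/2}R_0\,\Omega\,(p_1^{-1/2}R_0^\top R_*)\big|=o_p(1).$$
Both $B$ and $p_1^{-1/2}R_0^\top R_*$ are square standard Gaussian matrices. By Assumption 1, the matrix multiplying $p_1^{-1/2}R_0$ has an inverse of order $O_p(1)$. Thus $\|P_{R^{(0)}}-P_{R_0}\|\to_p0$, and the same holds for columns.

The row unfolding of $Y-\mathbb EY$ has spectral norm $O_p(\kappa\sqrt{N/n})$. Its projection onto any $k_1$-dimensional row loading space therefore has $\|\cdot\|_2$ norm $O_p(\kappa/\sqrt n)$. Hence $\|S^{(0)}-S_0\|_2\to_p0$, and Theorem 3.3(1) applies. ∎

### C.4 Proof of Theorem 3.5

The rates follow from (C.3). Put $\Delta=\hat\theta-\theta_0\in\mathcal V$ and $d=\hat S-S_0$, so $\|d\|_\infty\lesssim\zeta$. Then
$$|\psi(e-d)-\psi(e)+\psi'(e)d|\le|d|\,1\big\{\big||e|-\tau\big|\lesssim\zeta\big\}.$$
The densities are bounded, so every one-index average of this indicator is $O(\eta)$ with probability tending to one. Also extend (E) to the array $\psi'(e)-\mathbb E\psi'(e)$.

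Let $g=-\nabla L(\theta_0)=\mathcal J^*\psi(e)$. Let $\bar H=\mathcal J^*\,\mathbb E\psi'(e)\,\mathcal J$, where the middle factor acts entrywise. Expand the row equation $\operatorname{avg}_{t,j}\psi(e_{tij}-d_{tij})\hat F_t\hat c_j=0$.

Terms containing two or more perturbations are $O(\zeta)(|\Delta r_i|+\|\Delta\|_2)$. Every other error term contains one perturbation, multiplied by $\psi(e)$, by $\psi'(e)-\mathbb E\psi'(e)$, or by the indicator above. Average it first over an index on which that perturbation does not depend. This gives
$$|(\bar H\Delta-g)_{r_i}|\lesssim\eta\,(|\Delta r_i|+\|\Delta\|_2).\tag{C.7}$$
The other two blocks satisfy the same bound. Thus $\|\bar H\Delta-g\|_2=O_p(\eta/D)$.

The compression $\bar H_{\mathcal V}$ of $\bar H$ to $\mathcal V$ has a bounded inverse, because $\mathbb E\psi'(e)\ge a_0$. Hence
$$\|\Delta-\bar H_{\mathcal V}^{-1}P_{\mathcal V}g\|_2=O_p(\eta/D).$$
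For deterministic $a$ with $\|a\|_2\lesssim1$, the variable $\langle a,g\rangle=\operatorname{avg}\psi(e)\mathcal Ja$ has variance $O(1/N)$. Since $N^{-1/2}\lesssim\eta/D$, every deterministic bounded linear functional of $\Delta$ is $O_p(\eta/D)$.

Now $(\bar H\Delta)_{r_i}$ equals $\Phi_i\Delta r_i$ plus a vector of such functionals of $(\Delta C,\Delta F)$. Substitution into (C.7) gives $\Delta r_i=\xi_i^r+O_p(\eta/D)$. The column and factor expansions follow in the same way.

The linear terms are sums of independent bounded variables with weights tending to zero. Bounded densities also keep $\mathbb E\psi^2(e)$ away from zero. Under the condition in part (1), the remainder is $o_p((Tp_2)^{-1/2})$, so Lindeberg's theorem applies.

For part (2), the linear term has weights $O(D^{-2})$ and variance of order at least $D^{-2}$. The remainder is $O_p(\eta/D+D^{-2})=o_p(D^{-1})$, so Lindeberg's theorem applies again.

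Finally, geometric convergence makes $\|\theta^{(s)}-\hat\theta\|_\infty\le N^{-1}$ once $s$ is a sufficiently large multiple of $\log N$. All the conclusions transfer to these iterates. ∎
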